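# Strict deformation quantization of lattice spin systems with optimal remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a strict deformation quantization for quantum spin systems with local interactions on $\mathbb Z^d$, for every $d\ge1$. The phase space is the set of translation-invariant states, with a Lie–Poisson bracket. On a torus of side $L$, the norm of a quantized polynomial differs from its supremum norm by $O(1/L)$, and this order is optimal in every dimension. In particular, a Hamiltonian with local and polynomial mean-field interactions has its classical ground-state energy up to an error of surface order, which for a chain is bounded. This strengthens a theorem of Drago and van de Ven, which concerns chains, leaves the phase space implicit and gives no rate for the norms.

## 1 Introduction

This paper describes the classical phase space of a quantum spin system with local interactions, and determines the speed at which the finite systems approach it. Both are expressed through a strict deformation quantization, *cf.* Theorem 13.

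Following Rieffel [13] and Landsman [10], a **strict deformation quantization** consists of:

1. A commutative $C^*$-algebra $\mathcal A_\infty$, with a Poisson bracket on a dense $*$-subalgebra $\mathcal P$.
2. A continuous bundle of $C^*$-algebras $\mathcal A_L$, $L\in\mathbb N\cup\{\infty\}$.
3. Linear $*$-preserving maps $Q_L:\mathcal P\to\mathcal A_L$, with $Q_\infty$ the inclusion, such that:
   - (a) $L\mapsto Q_L(f)$ is a continuous section;
   - (b) $\|iN[Q_L(f),Q_L(g)]-Q_L(\{f,g\})\|\to0$, where $1/N$ plays the role of Planck's constant;
   - (c) the range of $Q_L$ is a dense $*$-subalgebra.

For us $L$ is the side of a torus and $N=L^d$ is its number of sites. Condition (a) implies $\|Q_L(f)\|\to\|f\|$. For Berezin–Toeplitz quantization, the corresponding limit holds with an error of first order in Planck's constant, by a theorem of Bordemann, Meinrenken and Schlichenmaier [1]. We prove a counterpart of that theorem for spin systems.

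Mean-field systems were quantized by Landsman, Moretti and van de Ven [11], building on [12]. The closest result to ours is due to Drago and van de Ven [7], who treated local interactions on a chain. Their classical algebra $[B]^\infty_\gamma$ is generated by equivalence classes of cyclic averages of local observables, called $\gamma$-sequences. They do not identify its spectrum, and their argument for the convergence of norms yields no rate. Van de Ven [15] later observed that states of this algebra induce translation-invariant states of the chain.

A second line of work concerns Hamiltonians such as
$$H_L=N\,\overline h+N\,p(\overline a_1,\dots,\overline a_m),\tag{1}$$
where $h,a_1,\dots,a_m$ are self-adjoint local observables, the bar denotes the average over translations, and $p$ is a symmetrically ordered real polynomial. Variational formulas for the pressure of such models are due to Hiai, Mosonyi, Ohno and Petz [9] and to De Roeck, Maes, Netočný and Rey-Bellet [6]; see also [2]. Their zero-temperature form gives the limit of the ground-state energy per site, without a rate. Poisson brackets on state spaces of lattice systems appear in the work of Bru and de Siqueira Pedra [3].

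Our main new result is the sharp remainder. For (1) it reads
$$\min\operatorname{spec}H_L=N\min_\omega\big[\omega(h)+p(\omega(a_1),\dots,\omega(a_m))\big]+O(L^{d-1}),$$
where $\omega$ runs over the translation-invariant states. No gap, convexity or uniqueness of the minimizer is assumed. For affine $p$ this is the usual surface estimate. In general there are two difficulties.

1. For the lower bound, one must suppress the fluctuations of non-commuting averages at little cost in energy. An IMS-type localization [5] does this.
2. For the upper bound, one needs trial states in which these averages are concentrated at prescribed values. Products of blocks of side $\ell$ give the error bound $1/\ell+(\ell/L)^d$, hence at best $L^{-d/(d+1)}$. We use a bounded number of slabs instead, and select them by Brouwer's fixed point theorem.

The idea of bounding the number of cuts by a topological argument is due to Burago [4], and was used by Tran and Yu [14] in homogenization. There one cuts a given minimizing curve. A quantum state does not provide such a curve, because measuring its partial sums costs energy. Lemma 11 supplies a substitute.

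Section 2 defines the classical algebra and the quantization maps. Section 3 proves the two spectral bounds, with one reduction deferred to Appendix A. Section 4 assembles the quantization and proves optimality. The results are summarized as follows.

**Theorem 1 (main results).** *Let $d\geq1$, and let $X$ be the set of translation-invariant states of a spin system on $\mathbb Z^d$. Then $[B]^\infty_\gamma\simeq C(X)$. The polynomial functions on $X$ carry a Poisson bracket, and the maps $Q_L$ of Definition 3 are a strict deformation quantization with*
$$\big|\,\|Q_L(f)\|-\|f\|_\infty\big|=O(L^{-1}),\qquad \|Q_L(f)Q_L(g)-Q_L(fg)\|=O(N^{-1}),$$
$$\|iN[Q_L(f),Q_L(g)]-Q_L(\{f,g\})\|=O(N^{-2}).$$
*For real $f$, the extreme eigenvalues of $Q_L(f)$ lie within $O(L^{-1})$ of the extreme values of $f$. The order $L^{-1}$ cannot be improved in any dimension.*

## 2 The algebra of polynomial observables

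### 2.1 Definition of the quantization maps

Let $B=M_\kappa(\mathbb C)$ with $\kappa\ge2$, and write $B^\Lambda=\bigotimes_{x\in\Lambda}B$ for finite $\Lambda\subset\mathbb Z^d$. Elements of these algebras are called local observables, and $\tau_x$ denotes translation by $x$. Let $X$ be the weak\* compact convex set of translation-invariant states of the quasi-local algebra. A local observable $a$ defines $\hat a\in C(X)$ by $\hat a(\omega)=\omega(a)$. These functions generate a unital $*$-algebra $\mathcal P$, which is dense in $C(X)$ by the Stone–Weierstrass theorem.

Put $\Lambda_L=\{0,\dots,L-1\}^d$. Let $\overline\gamma_L$ be the average over the $N$ cyclic shifts of $B^{\Lambda_L}$, and let $B^L_\gamma$ be its range. As in [7], $[B]^\infty_\gamma$ is the $C^*$-subalgebra of $\prod_LB^{\Lambda_L}/\bigoplus_LB^{\Lambda_L}$ generated by the classes of the sequences $(\overline\gamma_L(a))_{L\geq r}$, with $r\in\mathbb N$ and $a\in B^{\Lambda_r}$. The norm of a class is the upper limit of the norms.

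Fix a self-adjoint basis $I,b_1,\dots,b_{\kappa^2-1}$ of $B$, orthonormal for the normalized trace. A **word** is a product $\bigotimes_{x\in S}b_{j(x)}$ with $S$ finite and non-empty. The words and $I$ form a basis of the local observables. Let $\mathcal W$ be the set of words with $\min_{x\in S}x_i=0$ for every $i$. Each word is a translate of exactly one element of $\mathcal W$.

**Lemma 2.** *$\mathcal P$ is the free commutative unital algebra on the functions $\hat w$, $w\in\mathcal W$.*

*Proof.* These functions generate $\mathcal P$. Let $F\subset\mathcal W$ be a finite set of words supported in $\Lambda_s$, and let $w\in F$. For small real $\varepsilon$, consider the density matrix on $\Lambda_{2s}$ proportional to $I+\varepsilon w$. Repeat it periodically and average over translations to get $\omega\in X$.

A translate of a word in $F$ meets at most one of the periodic copies of $\Lambda_s$. Hence $\omega(w')=\varepsilon(2s)^{-d}\delta_{ww'}$ for $w'\in F$. The convex set $\{(\omega(w'))_{w'\in F}:\omega\in X\}$ therefore has non-empty interior, and no non-zero polynomial vanishes on it. ∎

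For $w\in\mathcal W$, put $\overline w=\overline\gamma_L(w)$ if $w$ is supported in $\Lambda_L$, and $\overline w=0$ otherwise. Put $\overline I=I$, and extend $a\mapsto\overline a$ to all local observables by linearity and translation invariance. Then $\overline a=\overline\gamma_L(a)$ for all $a\in B^{\Lambda_L}$.

**Definition 3.** The **quantization map** $Q_L:\mathcal P\to B^L_\gamma$ is the linear map with $Q_L(1)=I$ and
$$Q_L(\hat a_1\cdots\hat a_k)=\frac1{k!}\sum_{\varsigma\in\mathfrak S_k}\overline a_{\varsigma(1)}\cdots\overline a_{\varsigma(k)}.\tag{2}$$

By Lemma 2 we may impose (2) on elements of $\mathcal W$. It then holds for all local observables by multilinearity. The map $Q_L$ preserves adjoints, and $\sup_L\|Q_L(f)\|<\infty$ for each $f$. It is surjective, since $Q_L(\hat a)=a$ for $a\in B^L_\gamma$.

### 2.2 The Poisson structure

For local $a,b$ and all sufficiently large $L$, expanding the two averages gives
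$$iN[\overline a,\overline b]=\overline c,\qquad c:=i\sum_{x\in\mathbb Z^d}[a,\tau_xb].\tag{3}$$
The sum is finite and $c$ is traceless. Thus $\{\hat a,\hat b\}:=\hat c$ defines a bracket on $\mathfrak g:=\operatorname{span}\{\hat w:w\in\mathcal W\}$.

For $L\ge2s$, distinct elements of $\mathcal W$ supported in $\Lambda_s$ have disjoint cyclic orbits. So $\hat a\mapsto\overline a$ is eventually injective on each finite-dimensional subspace of $\mathfrak g$. By (3), the bracket inherits antisymmetry and the Jacobi identity from the commutator. It also commutes with complex conjugation. By Lemma 2, the Leibniz rule extends it uniquely to a Poisson bracket on $\mathcal P$.

The product of quantized observables is given exactly by Gutt's star product [8].

**Proposition 4.** *For $f,g\in\mathcal P$ there are $c_k(f,g)\in\mathcal P$, finitely many of them non-zero, such that for all large $L$*
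$$Q_L(f)Q_L(g)=\sum_{k\ge0}(iN)^{-k}Q_L(c_k(f,g)).$$
*Moreover $c_0(f,g)=fg$, $c_1(f,g)=\frac12\{f,g\}$ and $c_k(g,f)=(-1)^kc_k(f,g)$.*

*Proof.* Let $U$ be the $\mathbb C[t]$-algebra generated by $\mathfrak g$ with the relations $uv-vu=t\{u,v\}$. By the Poincaré–Birkhoff–Witt theorem, symmetrization is an isomorphism of modules $\operatorname{Sym}:\mathcal P[t]\to U$. Define $c_k$ by
$$\operatorname{Sym}(f)\operatorname{Sym}(g)=\sum_kt^k\operatorname{Sym}(c_k(f,g)).$$
This identity follows from finitely many of the relations. For large $L$, those relations hold for the averages with $t=(iN)^{-1}$, by (3). This proves the expansion.

The anti-automorphism of $U$ fixing $\mathfrak g$ and sending $t$ to $-t$ fixes $\operatorname{Sym}(\mathcal P)$, which gives the parity. Reduction modulo $t$ gives $c_0$. Modulo $t$, the map $t^{-1}[\,\cdot\,,\cdot\,]$ is a biderivation extending the bracket of $\mathfrak g$. Hence $2c_1(f,g)=\{f,g\}$. ∎

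## 3 Asymptotics of the spectrum

In this section all local observables belong to $B^{\Lambda_r}$ for a fixed $r$, and $L$ is large. The letter $C$ denotes positive constants independent of $L$. States of matrix algebras are identified with density matrices.

### 3.1 Slabs and localization

For an integer $0\le\ell\le L$, consider the slab $\Lambda_{\ell,L}=\{0,\dots,\ell-1\}\times\{0,\dots,L-1\}^{d-1}$ and put
$$S_\ell(a)=L^{1-d}\sum_{x:\;x+\Lambda_r\subset\Lambda_{\ell,L}}\tau_xa .$$
Note that $\|S_{\ell+1}(a)-S_\ell(a)\|\le\|a\|$ and $0\le\ell-S_\ell(I)\le dr$.

**Lemma 5.** *With $C$ depending only on $d$ and $r$:*

1. *$\|S_L(a)-L\overline a\|\le C\|a\|$.*
2. *$\|S_{\ell+\ell'}(a)-S_\ell(a)\otimes I-I\otimes S_{\ell'}(a)\|\le C\|a\|$ if $\ell+\ell'\le L$.*
3. *For each state $\rho$ on $\Lambda_{\ell,L}$ there is $\omega\in X$ with $|\rho(S_\ell(a))-\ell\,\omega(a)|\le C\|a\|$ for all $a\in B^{\Lambda_r}$. In particular, if $a=a^*$ and $\hat a\ge0$, then $S_\ell(a)\ge-C\|a\|$.*
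4. *If $\ell\le\ell'$ and $A=S_{\ell'}(a)-S_\ell(a)$, then $\|[A,[A,S_L(b)]]\|\le C(\ell'-\ell)\|a\|^2\|b\|$.*

*Proof.* At most $drL^{d-1}$ points $x\in\Lambda_{\ell,L}$ have $x+\Lambda_r\not\subset\Lambda_{\ell,L}$. This count gives 1 and 2. It also gives 3, with $\omega$ the translation average of the periodic product of copies of $\rho$. For 4, the operator $A$ has at most $(\ell'-\ell)L^{d-1}$ terms, and each support meets boundedly many translates of $\Lambda_r$. ∎

**Lemma 6.** *Let $A,G$ be self-adjoint matrices, $\rho$ a state and $\sigma>0$. There are $y\in\mathbb R$ and a real function $\chi$, vanishing outside $[-\sigma,\sigma]$, such that $\chi(A-y)\rho\,\chi(A-y)$ is non-zero and its normalization $\rho'$ satisfies*
$$\rho'(G)\le\rho(G)+2\sigma^{-2}\|[A,[A,G]]\|.$$

*Proof.* Take $\chi(u)=\sigma^{-1/2}\cos(\pi u/2\sigma)$ on $[-\sigma,\sigma]$. Then $\int\chi^2=1$ and $\int(\chi')^2=\pi^2/4\sigma^2$. Plancherel's theorem, applied in an eigenbasis of $A$, gives
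$$\int\chi(A-y)\,G\,\chi(A-y)\,dy=\int|\hat\chi(s)|^2e^{isA}Ge^{-isA}\,ds .$$
Here $|\hat\chi|^2$ is an even probability density with second moment $\pi^2/4\sigma^2$. By Taylor's formula, the right side differs from $G$ by at most $\frac{\pi^2}{8\sigma^2}\|[A,[A,G]]\|$.

The expectation of the left side in $\rho$ is the mean of $\rho'(G)$ for the probability density $y\mapsto\rho(\chi(A-y)^2)$. Choose $y$ for which $\rho'(G)$ is at most its mean. ∎

A real $f\in\mathcal P$ can be written as $f=p(\hat a_1,\dots,\hat a_m)$, with $p$ a real polynomial, $m\geq1$ and $a_j$ self-adjoint. We fix such a representation, and write $|\overline a-c|^2=\sum_j(\overline a_j-c_j)^2$ for $c\in\mathbb R^m$.

**Lemma 7.** *For every state $\rho$ on $\Lambda_L$ and every $c$ with $|c_j|\le\|a_j\|$,*
$$\big|\rho(Q_L(f))-p(c)-\nabla p(c)\cdot(\rho(\overline a)-c)\big|\le C\rho(|\overline a-c|^2).$$

*Proof.* Expand $p$ around $c$ and apply (2) to the observables $a_j-c_jI$. Each term of degree at least two has the form $(\overline a_i-c_i)\,T\,(\overline a_j-c_j)$ with $\|T\|\le C$. Apply the Cauchy–Schwarz inequality. ∎

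### 3.2 The lower bound

**Proposition 8.** *For real $f\in\mathcal P$, $\ \min\operatorname{spec}Q_L(f)\ge\min_Xf-C/L$.*

*Proof.* Let $\lambda$ be the least eigenvalue of $G_0=Q_L(f)$, attained in the state $\rho_0$. For $j=1,\dots,m$, apply Lemma 6 to $\overline a_j$, $G_{j-1}$ and $\rho_{j-1}$, with $\sigma=N^{-1/2}$. This yields $y_j$ and $\rho_j$, and we put $G_j=G_{j-1}+(\overline a_j-y_j)^2$.

Since $|y_j|\le\|a_j\|+1$, each $G_j$ is a polynomial in the averages with bounded degree and coefficients. By (3) and the Leibniz rule, the double commutators in Lemma 6 are $O(N^{-2})$. Also $\rho_j((\overline a_j-y_j)^2)\le1/N$. Hence $\rho_j(G_j)\le\rho_{j-1}(G_{j-1})+C/N$, and $\rho=\rho_m$ satisfies
$$\rho(Q_L(f))+\rho(|\overline a-y|^2)\le\lambda+C/N.$$

Put $c=\rho(\overline a)$. As $\rho(Q_L(f))\ge\lambda$, we have $\rho(|\overline a-c|^2)\le\rho(|\overline a-y|^2)\le C/N$. Lemma 7 gives $p(c)\le\lambda+C/N$. By parts 1 and 3 of Lemma 5, there is $\omega\in X$ with $|c-\omega(a)|\le C/L$. Thus $f(\omega)\le\lambda+C/L$. ∎

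### 3.3 Paths of bounded energy

The upper bound rests on the following trial states.

**Proposition 9.** *Let $h,a_1,\dots,a_m\in B^{\Lambda_r}$ be self-adjoint, with $\hat h\ge0$ on $X$. Suppose that some $\omega_0\in X$ has $\omega_0(h)=\omega_0(a_1)=\dots=\omega_0(a_m)=0$. Then for all large $L$ there is a state $\rho$ on $\Lambda_L$ with*
$$\rho(\overline h)\le C/L,\qquad\rho(|\overline a|^2)\le C/L.$$
*The constant and the threshold for $L$ depend only on $d,\kappa,r,m$ and a bound for the norms of the observables.*

By Appendix A we may assume that the $a_j$ are diagonal in the standard product basis. No such assumption is made on $h$. After rescaling, $\|h\|,\|a_j\|\le1$. Until the end of the proof of Proposition 9, constants depend only on $d,r,m$.

We call the basis vectors $s$ **configurations**, and say that $\rho$ **charges** $s$ if $\langle s,\rho s\rangle>0$. Regard
$$A_\ell=L^{-1/2}\big(S_\ell(a_1),\dots,S_\ell(a_m)\big)$$
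as an $\mathbb R^m$-valued function of the configuration. For a state $\rho$ on $\Lambda_{\ell,L}$ and $y\in\mathbb R^m$, let $\delta_\rho(y)$ be the maximum of $|A_\ell(s)-y|$ over the configurations charged by $\rho$.

For self-adjoint $k\in B^{\Lambda_r}$ with $\|k\|\le m+2$, define
$$E_k(\ell,y)=\inf_\rho\big[\rho(S_\ell(k))+\delta_\rho(y)\big].$$
In particular $E_k(0,y)=|y|$. Extend $E_k$ to real $\ell\in[0,L]$ by affine interpolation between consecutive integers. Our aim is to show that $E_h(L,0)\le C$.

**Lemma 10.** *For all admissible arguments,*
$$|E_k(\ell,y)-E_k(\ell',y')|\le C|\ell-\ell'|+|y-y'|,\tag{4}$$
$$E_k(\ell+\ell',y+y')\le E_k(\ell,y)+E_k(\ell',y')+C.\tag{5}$$

*Proof.* The function $\delta_\rho$ is 1-Lipschitz. Restricting a state to a slab with one layer less, or extending it by a product state to one more layer, changes both terms in the infimum by at most $C$. This gives (4). For integer lengths, (5) follows by taking tensor products and using Lemma 5(2). For real lengths, round down and use (4). ∎

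**Lemma 11.** *There is $M=M(d,r,m)$ with the following property. If $\|k\|\le m+2$ and $\min_X\hat k=0$, then some continuous path joins $(0,0)$ to $\{L\}\times\mathbb R^m$ inside the set $\{E_k\le M\}$.*

*Proof.* Let $M>0$, and let $\mathcal U$ be the path component of $(0,0)$ in $\{E_k\le M\}$. Suppose that $\mathcal U$ contains no point with $\ell=L$. We perform a binary search for the place where the partial sums leave $\mathcal U$. All constants below are independent of $M$.

To *measure* $A_{\ell'}-A_\ell$ with precision $\sigma$ will mean to apply Lemma 6 successively to its $m$ components, with $G=S_L(k)$. This produces an outcome $y\in\mathbb R^m$ and a new state on $\Lambda_L$, with two properties.

- Since the observables are diagonal, every configuration charged by the new state was charged by the old one, and satisfies $|A_{\ell'}-A_\ell-y|\le\sqrt m\,\sigma$.
- By Lemma 5(4), the expectation of $S_L(k)$ increases by at most $C(\ell'-\ell)/(L\sigma^2)$.

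Start from the restriction to $\Lambda_L$ of some $\omega\in X$ with $\omega(k)=0$. The expectation of $S_L(k)$ in this state is zero. Measure $A_L$ with precision $1$, with outcome $y$, and set
$$(\ell_-,y_-)=(0,0)\in\mathcal U,\qquad(\ell_+,y_+)=(L,y)\notin\mathcal U.$$

At stage $j=1,2,\dots$, as long as $\ell_+-\ell_->1$, let $\ell=\lfloor(\ell_-+\ell_+)/2\rfloor$. Measure $A_\ell-A_{\ell_-}$ with precision $2^{-j/4}$, with outcome $y$. The point $(\ell,y_-+y)$ replaces $(\ell_-,y_-)$ if it lies in $\mathcal U$, and replaces $(\ell_+,y_+)$ otherwise.

At stage $j$ we have $\ell-\ell_-\le2^{1-j}L$, so the expectation of $S_L(k)$ increases by at most $C2^{-j/2}$. The search ends with $\ell_+=\ell_-+1$ and a state $\rho$ such that $\rho(S_L(k))\le C$. On every configuration charged by $\rho$,
$$|A_{\ell_\pm}-y_\pm|\le\sqrt m\sum_{j\ge0}2^{-j/4}\le C.$$
In particular $|y_+-y_-|\le C$.

By Lemma 5(3), the energy of the complementary slab is at least $-C$. Lemma 5(2) then gives $\rho(S_{\ell_-}(k))\le C$. Restricting $\rho$ to $\Lambda_{\ell_-,L}$, we obtain $E_k(\ell_-,y_-)\le C$. By (4), $E_k$ is bounded by a constant $C'$ on the segment from $(\ell_-,y_-)$ to $(\ell_+,y_+)$. If $M\geq C'$, this segment lies in $\mathcal U$, contradicting $(\ell_+,y_+)\notin\mathcal U$. ∎

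### 3.4 The upper bound

*Proof of Proposition 9 for diagonal $a_j$.* Put $D=m+2$ and
$$\mathcal R=\{(\ell,y,e)\in\mathbb R^D:\ 0\le\ell\le L,\ e\ge E_h(\ell,y)\}.$$
We shall write $(L,0,n)$, for a constant $n$, as a sum of boundedly many points of $\mathcal R$. The number $n$ is fixed in Step 3. We assume $L\ge n$ and set $v=(L/n,0,1)$.

**Step 1: a cone of non-negative Hamiltonians.** To a linear functional $\xi(\ell,y,e)=\alpha\ell+\eta\cdot y+\beta e$, written $\xi=(\alpha,\eta,\beta)$, associate
$$k_\xi=\alpha I+L^{-1/2}\eta\cdot a+\beta h.$$
Consider the closed convex cone and its section
$$\mathcal K=\{\xi:\ |\eta|\le\beta,\ \hat k_\xi\ge0\text{ on }X\},\qquad\Xi=\{\xi\in\mathcal K:\xi(v)=1\}.$$
Evaluation at $\omega_0$ shows that $\alpha\ge0$ on $\mathcal K$. So each non-zero element of $\mathcal K$ is a positive multiple of an element of $\Xi$. On $\Xi$ we have $\alpha,\beta,|\eta|\le1$. Thus $\Xi$ is compact, and $\|k_\xi\|\le m+2$ on it.

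A functional with $|\eta|<\beta$ and $\min\hat k_\xi>0$ is interior to $\mathcal K$. An example is $(1,0,1)$, so $\Xi$ spans the dual space.

Let $\xi\in\Xi$, let $\ell$ be an integer, and let $\rho$ be a state on $\Lambda_{\ell,L}$. Since $|\rho(A_\ell)-y|\le\delta_\rho(y)$ and $|\eta|\le\beta\le1$,
$$\rho(S_\ell(k_\xi))\le\xi\big(\ell,\,y,\,\rho(S_\ell(h))+\delta_\rho(y)\big)\le\rho(S_\ell(k_\xi))+2\delta_\rho(y)+C.$$
By Lemma 5(3), $S_\ell(k_\xi)\ge-C$. Taking infima over $\rho$ and interpolating in $\ell$, we find
$$-C_1\le\xi\big(\ell,y,E_h(\ell,y)\big)\le2E_{k_\xi}(\ell,y)+C_1,\tag{6}$$
with $C_1>0$ independent of $n$ and $L$. In particular $\xi\ge-C_1$ on $\mathcal R$.

**Step 2: an adapted norm.** Choose $\xi_1,\dots,\xi_D\in\Xi$ maximizing the absolute value of their determinant, as in Auerbach's lemma. By Cramer's rule, every $\xi\in\Xi$ is a combination of the $\xi_j$ with coefficients in $[-1,1]$. Put
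$$\|z\|=\sum_j|\xi_j(z)|,\qquad\phi=\sum_j\xi_j.$$
Then $\phi$ is interior to $\mathcal K$, $\phi(v)=D$, and $|\xi(z)|\le\|z\|$ for $\xi\in\Xi$. Since $(n/L,0,0)$ and $(0,0,1)$ belong to $\Xi$, and by (6),
$$\max\{n\ell/L,\ e\}\le\|z\|\le\phi(z)+2DC_1\qquad\text{for }z=(\ell,y,e)\in\mathcal R.\tag{7}$$

**Step 3: one path for each boundary functional.** Fix the constants
$$C_2=2M+C_1,\quad R=(2D+1)C_2+D+1,\quad R'=R+2DC_1,\quad n=12D^3R'.$$
We claim that for each $\xi\in\Xi\cap\partial\mathcal K$ there is a continuous path $z_\xi:[0,1]\to\mathcal R$ with
$$z_\xi(0)=0,\qquad\|z_\xi(t)\|\le R',\qquad\phi(z_\xi(1))=R,\qquad\xi(z_\xi(1))\le C_2.\tag{8}$$

If $|\eta|=\beta$, choose a unit vector $\nu$ with $\eta\cdot\nu=-\beta$, and follow the ray $t(0,\nu,1)$. It lies in $\mathcal R$, and $\xi$ vanishes on it.

Otherwise $\min\hat k_\xi=0$. Take the path given by Lemma 11 for $k_\xi$, and lift it to $\mathcal R$ by setting $e=E_h(\ell,y)$. By (6), $\xi\le C_2$ along the lift.

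In either case, (7) shows that $\phi$ reaches the value $R$. Stop the path the first time it does. The norm bound in (8) follows from (7).

**Step 4: the endpoints generate a neighbourhood of $v$.** We show that every $u$ with $\|u-v\|<1/2$ lies in the closed convex cone generated by the points $z_\xi(1)$.

Otherwise there is a functional $\zeta$ that is non-negative on these points and has $\zeta(u)<0$. Since $\xi(u)>1/2$ for all $\xi\in\Xi$, we have $\zeta\notin\mathcal K$. As $\phi$ is interior to $\mathcal K$, there is a least $t>0$ with $\zeta+t\phi\in\mathcal K$. Write
$$\zeta+t\phi=s\xi,\qquad s\ge0,\quad\xi\in\Xi\cap\partial\mathcal K,$$
taking $\xi=(0,0,1)$ if $s=0$. Evaluation at $u$ gives $s/2\le t(D+1/2)$. Evaluation at $z_\xi(1)$ then gives the contradiction
$$0\le\zeta(z_\xi(1))\le sC_2-tR\le t\big((2D+1)C_2-R\big)<0.$$

In finite dimension, an open subset of the closure of a convex set lies in the set itself. By Carathéodory's theorem for cones, each such $u$ can therefore be written as
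$$u=\sum_{i=1}^D\lambda_iz_i(1),\qquad\lambda_i\ge0,$$
where the $z_i$ are paths from Step 3. Applying $\phi$ gives $\sum_i\lambda_i\le(D+1/2)/R\le1$. For $t\ge0$ define
$$\Gamma_u(t)=\sum_{i=1}^D\Big(\lfloor\lambda_it\rfloor\,z_i(1)+z_i\big(\lambda_it-\lfloor\lambda_it\rfloor\big)\Big).$$
This is continuous in $t$, it is a sum of at most $t+D$ points of $\mathcal R$, and
$$\|\Gamma_u(t)-tu\|\le2DR'.\tag{9}$$

**Step 5: the fixed point.** Let $v_1,\dots,v_D$ be the basis dual to $\xi_1,\dots,\xi_D$, so that $\|v_j\|=1$. For $x\in[-1,1]^D$ put
$$\Phi(x)=\sum_{j=1}^D\sum_\pm\Gamma_{v\pm v_j/3}\Big(\frac{n(1\pm x_j)}{2D}\Big).$$
By (9) and the choice of $n$,
$$\Big\|\Phi(x)-nv-\frac n{3D}\sum_jx_jv_j\Big\|\le4D^2R'=\frac n{3D}.$$
Hence the continuous map
$$x\longmapsto\Big(x_j-\frac{3D}n\,\xi_j\big(\Phi(x)-nv\big)\Big)_{j=1}^D$$
sends $[-1,1]^D$ into itself. By Brouwer's theorem it has a fixed point, and there $\Phi(x)=nv=(L,0,n)$.

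So $(L,0,n)$ is a sum of at most $n+2D^2$ points of $\mathcal R$. Their lengths are non-negative and add up to $L$. Repeated use of (5) gives
$$E_h(L,0)\le n+C(n+2D^2).$$
Thus some state $\rho$ has $\rho(S_L(h))+\delta_\rho(0)\le C$. Since $S_L(h)\ge-C$, both terms are at most $C$. In particular $\sum_j\rho(S_L(a_j)^2)\le CL$. Lemma 5(1) completes the proof. ∎

**Proposition 12.** *For real $f\in\mathcal P$, $\ \min\operatorname{spec}Q_L(f)\le\min_Xf+C/L$.*

*Proof.* Let $\omega_0$ minimize $f=p(\hat a)$ on $X$. Put $c=\omega_0(a)$ and $h=\nabla p(c)\cdot(a-cI)$. Differentiating $f$ along segments of $X$ that start at $\omega_0$ shows that $\hat h\ge0$. Proposition 9 applies to $h$ and the observables $a_j-c_jI$. For the resulting state, Lemma 7 gives
$$\rho(Q_L(f))\le p(c)+\rho(\overline h)+C\rho(|\overline a-c|^2)\le\min_Xf+C/L.\qquad∎$$

## 4 Strict deformation quantization of $C(X)$

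We can now prove the main theorem, which contains Theorem 1.

**Theorem 13.** *Let $d\ge1$ and $\kappa\ge2$. In (i) and (ii), $C$ depends on $f$ and $g$ but not on $L$.*

*(i) For $f\in\mathcal P$, $\ \big|\,\|Q_L(f)\|-\|f\|_\infty\big|\le C/L$. If $f$ is real, then*
$$\big|\min\operatorname{spec}Q_L(f)-\min_Xf\big|\le C/L,$$
*and the same holds for the maxima.*

*(ii) For $f,g\in\mathcal P$,*
$$\|Q_L(f)Q_L(g)-Q_L(fg)\|\le C/N,\qquad\|iN[Q_L(f),Q_L(g)]-Q_L(\{f,g\})\|\le C/N^2.$$

*(iii) The map $f\mapsto[Q_L(f)]_L$ extends to an isomorphism $C(X)\to[B]^\infty_\gamma$. The algebras $B^L_\gamma$ and $C(X)$ form a continuous bundle, for which the $Q_L$ are a strict deformation quantization.*

*(iv) For no family of maps satisfying $Q_L(\hat a)=\overline\gamma_L(a)$, $a\in B^{\Lambda_L}$, can the bound in (i) be replaced by $o(1/L)$.*

*Proof.* In (i) and (ii), finitely many values of $L$ can be absorbed into $C$. Part (ii) follows from Proposition 4, since the even terms cancel in the commutator.

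For real $f$, part (i) follows from Propositions 8 and 12, applied to $\pm f$. For complex $f\neq0$, part (ii) and the real case give
$$\|Q_L(f)\|^2=\|Q_L(|f|^2)\|+O(1/N)=\|f\|_\infty^2+O(1/L).$$
Dividing the difference of the squares by $\|Q_L(f)\|+\|f\|_\infty$ proves (i).

By (i) and (ii), the map in (iii) is an isometric $*$-homomorphism on $\mathcal P$. Its range is the $*$-algebra generated by the classes of $\gamma$-sequences. It therefore extends to the stated isomorphism.

For the bundle we use [10, Prop. 1.2.3]: a $*$-algebra of sections that is dense in every fibre, and whose elements have continuous norm functions, generates a continuous bundle in which these sections are continuous. Take the sections $((T_L)_L,f)$ with $T_L\in B^L_\gamma$, $f\in\mathcal P$ and $\|T_L-Q_L(f)\|\to0$. They form a $*$-algebra by (ii), are dense in every fibre, and have continuous norms by (i). Condition (a) of the introduction now holds by construction, (b) follows from (ii), and (c) holds because $Q_L$ is surjective for finite $L$.

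For (iv), let $Z\in B$ be diagonal with entries $\pm1$, both signs occurring. Let $a=I-Z_0Z_{x}$ with $x=(1,0,\dots,0)$. The average of two alternating configurations shows that $\|\hat a\|_\infty=2$. If $L\ge3$ is odd, every ring in the first coordinate direction contains a bond whose ends have the same sign, and one such bond per ring is attainable. Hence $\|\overline\gamma_L(a)\|=2-2/L$. ∎

**Remark 14.** For $d=1$, the bundle is that of [7], and by (3) so is the bracket. Part (i) is stable under perturbations of size $O(1/N)$. It therefore holds for any ordering of the factors in (2). It also holds for the quantization maps of [7], which differ from ordered products by $O(1/N)$, as shown in the proof of Proposition 6 there.

Our proof is independent of the norm-convergence argument in [7, Prop. 10]. As written, that argument decomposes an arbitrary state into a convex combination of product states, a step that is not available for entangled states.

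## Appendix A. Reduction to diagonal observables

We deduce Proposition 9 from its diagonal case by enlarging the single-site space, using Naimark's dilation.

Choose vectors $\psi_1,\dots,\psi_{\kappa'}\in\mathbb C^\kappa$ such that the operators $|\psi_s\rangle\langle\psi_s|$ span $B$ and sum to $I$. To obtain them, take any spanning family of positive rank-one operators and conjugate by the inverse square root of its sum. Then $(V\psi)_s=\langle\psi_s,\psi\rangle$ defines an isometry $V:\mathbb C^\kappa\to\mathbb C^{\kappa'}$, and compression by $V$ maps the diagonal matrices onto $B$. Put
$$q=I-VV^*,\qquad\iota(a)=VaV^*+\kappa^{-1}\operatorname{tr}(a)\,q.$$
The map $\iota$ is unital and completely positive, and $V^*\iota(a)V=a$. We use the same symbols for tensor powers of $V$ and $\iota$, and write $q_x$ for $q$ at the site $x$.

Choose real diagonal $a_j'$ on $\Lambda_r$ with $V^*a_j'V=a_j$ and $\|a'_j\|\le C\|a_j\|$. Set $h'=\iota(h)+q_0$.

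If $\omega'$ is a translation-invariant state of the enlarged system, then $\omega'\circ\iota\in X$. Hence $\omega'(h')\ge\omega'(\iota(h))\ge0$. The invariant state $\omega_0(V^*\cdot V)$ vanishes on $h'$ and on every $a_j'$. The diagonal case therefore gives a state $\rho'$ with $\rho'(\overline{h'})\le C/L$ and $\rho'(|\overline{a'}|^2)\le C/L$.

We have $\overline{q_0}\ge0$, and $\overline{\iota(h)}\ge-C/L$ by Lemma 5. It follows that
$$\rho'\big(\overline{\iota(h)}\big)\le C/L,\qquad\rho'(\overline{q_0})\le C/L.$$
Let $\rho=\rho'\circ\iota$. Then $\rho(\overline h)\le C/L$, and it remains to bound $\rho(\overline a_j^{\,2})$.

Fix $j$, and put $u=\iota(a_j)-a_j'$ and $P=(VV^*)^{\otimes\Lambda_r}$. Since $PuP=0$, we can write $u=z+z^*$ with
$$z=Pu(I-P)+\tfrac12(I-P)u(I-P).$$
As $z=z(I-P)$, we have $z^*z\le C(I-P)\le C\sum_{x\in\Lambda_r}q_x$. The Kadison–Schwarz inequality for $\overline\gamma_L$ gives $\overline z^{\,*}\overline z\le C\,\overline{q_0}$. Also $\|[\overline z,\overline z^{\,*}]\|\le C/N$ by (3). Therefore
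$$\overline u^{\,2}\le2\,\overline z^{\,*}\overline z+2\,\overline z\,\overline z^{\,*}\le C(\overline{q_0}+1/N).$$

Finally, $\iota$ is multiplicative on observables with disjoint supports, so $\iota(\overline a_j^{\,2})=\overline{\iota(a_j)}^{\,2}+O(1/N)$ in norm. Thus
$$\rho(\overline a_j^{\,2})\le2\rho'\big(\overline{a_j'}^{\,2}\big)+2\rho'(\overline u^{\,2})+C/N\le C/L.\qquad∎$$
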